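\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\mar}{\mathrm{mar}}
\newcommand{\cm}{c_{\mathrm{m}}}
\newcommand{\cs}{c_{\mathrm{s}}}

\begin{document}

\title{{\bfseries Beyond a Quarter of the AnyPrice Share\\ for XOS Agents with Unequal Entitlements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the division of indivisible goods among agents who have \emph{XOS} (fractionally subadditive) valuations and arbitrary \emph{entitlements}. Fairness is measured by the \emph{AnyPrice share} (APS): the value that an agent can afford, with a budget equal to her entitlement, no matter how a total price of one is spread over the goods. In this setting one cannot promise every agent more than half of her APS. Feige and Grinberg (2025) showed that $1/6$ of the APS can be guaranteed, and Feige and Rashkovits (2026) raised this fraction to $1/4$. We prove that there is always an allocation that gives every agent at least $3/11$ of her APS.

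The proof uses two allocation rules. One maximizes the price margins of Feige and Rashkovits. The other splits each good in proportion to the bids placed on it, selects the bids by minimizing an entropy potential, and rounds the outcome. Neither analysis reaches $3/11$ on all instances. We show that their weak points are complementary, so that on every instance at least one of the two rules succeeds.
\end{abstract}

\section{Introduction}

The parties to a division often have unequal claims. Heirs inherit different fractions of an estate, partners hold different stakes in a firm, and the members of a coalition bring different numbers of seats. Such situations are modeled by giving each agent $i$ an \emph{entitlement} $b_i>0$, with the entitlements summing to one. When the goods are indivisible, an agent cannot always receive a $b_i$ fraction of her value for all the goods. Hence, one needs a benchmark that accounts for both her entitlement and the coarseness of the goods.

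For equal entitlements the standard benchmark is the \emph{maximin share} of Budish~\cite{Bud11}. Babaioff, Ezra, and Feige~\cite{BEF24} introduced the \emph{AnyPrice share} (APS), which is defined for every entitlement. It can be described by a shopping experiment. An adversary attaches nonnegative prices, of total one, to the goods, and the agent then buys her favorite bundle of price at most $b_i$. Her APS is the value that she is sure to obtain. With $n$ equally entitled agents, the APS is at least the maximin share.

Allocations that give every agent her full APS need not exist, so the basic question is what fraction of it can be guaranteed. We address this question for \emph{XOS} valuations, i.e., maxima of additive functions. This class contains all monotone submodular valuations. It also describes additive agents who can use only certain subsets of what they receive, for example because of capacity or scheduling constraints.

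For XOS valuations no fraction above $1/2$ can be guaranteed, even with equal entitlements~\cite{GHS22}. For arbitrary entitlements, Feige and Grinberg~\cite{FG25} obtained the fraction $1/6$, and Feige and Rashkovits~\cite{FR26} recently obtained $1/4$. Larger fractions are known when the entitlements are equal~\cite{LS26,FG26}. In that case an agent who is content with a single good can be sent away with it, without lowering the share of anyone else. This reduction is invalid for unequal entitlements, since many agents with tiny entitlements could then remove all the goods that matter to a large agent. Feige and Rashkovits state their belief that a more involved analysis of their rule yields some constant above $1/4$, but they give neither a proof nor a constant. In this paper we prove such a guarantee, by a different route.

\subsection{Our Results and Techniques}

Our main result (Theorem~\ref{thm:main}) is that, for any number of agents with XOS valuations and arbitrary entitlements, some allocation gives every agent at least $3/11\approx 0.273$ of her APS. Call a set \emph{acceptable} to an agent if it meets this target.

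We start from the dual description of the APS: agent $i$ has a distribution over bundles, each worth at least her share, in which every good appears with probability at most $b_i$. We consider two allocation rules. In both, agent $i$ is given a budget $\beta_i$, and the budgets must sum to at most one. The budgets are not the entitlements. Instead, each rule assigns a \emph{cost} to every bundle, and $\beta_i$ is $b_i$ times the expected cost of agent $i$'s bundle. Thus, agents who are easy to serve under a rule subsidize those who are hard to serve. \\

\noindent
{\bf Price Margins:} The first rule is that of Feige and Rashkovits~\cite{FR26}, run with the adjusted budgets. Each agent spreads her budget, as prices, over the goods that she holds. Her margin is the least price of a set whose removal leaves her with an unacceptable set, and the rule maximizes the sum of the margins. We bound the cost of a bundle through a fractional packing of its subsets (Lemma~\ref{lem:margin}). The rule deals well with bundles that contain a few sizable goods. For targets above $1/4$, however, our bound exceeds one on bundles made of tiny goods. \\

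\noindent
{\bf Proportional Sharing:} In the second rule each agent spreads her budget as bids, and each good is split in proportion to the bids on it. We select the bids by minimizing the total entropy of these splits, less a credit for each agent that depends on how large a share she needs. The fractional allocation is then rounded, at a loss of less than one good per agent (Lemma~\ref{lem:sharing}). An agent who is content with any one of several goods may bid on all of them at once. This option has cost one, and it takes the place of the reduction that is unavailable for unequal entitlements. The rule is cheap on bundles of tiny goods, but the rounding loss makes it expensive on bundles with two nearly acceptable goods. \\

\noindent
{\bf Comparing the Rules:} We prove that every bundle has a margin cost $\cm$ and a sharing cost $\cs$ with $5\cm+2\cs\le 7$ (Lemma~\ref{lem:costs}). Averaging over the bundles and the agents shows that the budgets of at least one rule sum to at most one. That rule then serves \emph{all} the agents. In particular, we never have to merge two allocations, a step that would lose a constant factor.

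\begin{remark}
Our result is existential, and it does not determine the optimal fraction. It places that fraction between $3/11$ and $1/2$.
\end{remark}

\subsection{Related Work}

For arbitrary entitlements, Babaioff et al.~\cite{BEF24} guarantee $3/5$ of the APS under additive valuations, and Ben Uziahu and Feige~\cite{BUF23} guarantee $1/3$ under submodular valuations. Chen et al.~\cite{CLLZ26} study XOS valuations with binary marginals.

For XOS valuations and equal entitlements, Ghodsi et al.~\cite{GHS22} obtained $1/5$ of the maximin share by maximizing a truncated welfare function. This was improved in~\cite{SS24,AMSS23,FG25}, and Li and Sun~\cite{LS26} obtain $5/16$. Feige and Grinberg~\cite{FG26} give a guarantee that tends to $1/3$ as the number of agents grows. Constant guarantees for subadditive valuations and equal entitlements were recently proved by Feige and Fine~\cite{FF26} and by Neogi, Pashkovich, and Swamy~\cite{NPS26}.

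The closest work is that of Feige and Rashkovits~\cite{FR26}. The margin objective and the exchange step in Lemma~\ref{lem:margin} are theirs. Claim~\ref{clm:halves} adapts their use of a most balanced bipartition of a bundle.

Our second rule also has classical ingredients. Splitting goods in proportion to bids is the trading-post mechanism of Shapley and Shubik~\cite{SS77}. Entropy-type functions of bids appear in the convex program of Shmyrev for Fisher markets~\cite{Shm09}; see also~\cite{BDX11}. The rounding is that of Shmoys and Tardos~\cite{ST93}, and a guarantee of this kind for goods is given by Bez\'akov\'a and Dani~\cite{BD05}. Neogi et al.~\cite{NPS26} mention an argument that combines Fisher-market ideas with this rounding to obtain $1/4$ of the maximin share for XOS valuations.

\section{Notation and Preliminaries}

Let $[n]$ be the set of agents and $M$ a finite set of indivisible goods. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a valuation $v_i:2^M\to\mathbb{R}_{\ge0}$. For a vector $p$ indexed by goods we write $p(S):=\sum_{g\in S}p(g)$. A valuation $v$ is \emph{XOS} if there are finitely many vectors $a_1,\dots,a_r\in\mathbb{R}_{\ge0}^M$ with $v(S)=\max_j a_j(S)$ for all $S\subseteq M$. Such a valuation is monotone and has $v(\emptyset)=0$.

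An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$, and a \emph{partial allocation} is a tuple of $n$ disjoint subsets of $M$. A \emph{fractional allocation} is a tuple of vectors $x_i\in[0,1]^M$ with $\sum_i x_i(g)\le1$ for every good $g$.

\begin{definition}[AnyPrice Share]
The AnyPrice share of agent $i$ is
\begin{align*}
\APS_i:=\min_{p\ge0,\ p(M)=1}\ \ \max_{S\subseteq M:\ p(S)\le b_i} v_i(S).
\end{align*}
\end{definition}

We use the APS only through the following dual description.

\begin{proposition}[\cite{BEF24}]\label{prop:dual}
For each agent $i$ there is a distribution over subsets $B\subseteq M$ such that $v_i(B)\ge\APS_i$ for every $B$ in its support, and $\Pr[g\in B]\le b_i$ for every good $g$.
\end{proposition}

We also need the rounding of Shmoys and Tardos~\cite{ST93}. Since it is important for us that the inequality below is strict, we include the proof.

\begin{proposition}\label{prop:round}
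Let $(x_i)_{i}$ be a fractional allocation and, for each agent $i$, let $u_i\in\mathbb{R}_{\ge0}^M$ be a nonzero vector. Then there is a partial allocation $(A_i)_i$ such that
\begin{align*}
u_i(A_i)>\sum_{g\in M}u_i(g)x_i(g)-\max_{g\in M}u_i(g)\qquad\text{for all } i.
\end{align*}
\end{proposition}

\begin{proof}
For each agent $i$, list the goods with $u_i(g)>0$ in nonincreasing order of $u_i$. Pour the amounts $x_i(g)$, in this order, into consecutive slots of capacity one, splitting an amount between two slots when necessary. Join every full slot to the goods that contribute a positive amount to it. Each good contributes at most one in total, so any $r$ full slots are joined to at least $r$ goods. By Hall's theorem some matching covers all the full slots. Let $A_i$ consist of the goods matched to agent $i$'s slots.

Suppose that agent $i$ has $k\ge0$ full slots, followed by a slot that holds an amount $f\in[0,1)$. Let $y_0:=\max_g u_i(g)$ and, for $1\le t\le k$, let $y_t$ be the least value of a good in slot $t$. Note that $y_k>0$. Every good in slot $t+1$ has value at most $y_t$. Hence,
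\begin{align*}
\sum_g u_i(g)x_i(g)\le y_0+\dots+y_{k-1}+fy_k<y_0+(y_1+\dots+y_k)\le y_0+u_i(A_i). &\qedhere
\end{align*}
\end{proof}

\section{XOS Valuations with Arbitrary Entitlements}

\begin{theorem}[Main Result]\label{thm:main}
For any $n$ agents with XOS valuations and arbitrary entitlements, there is an allocation $(A_1,\dots,A_n)$ that satisfies
\begin{align*}
v_i(A_i)\ge\frac{3}{11}\,\APS_i\qquad\text{for all } i\in[n].
\end{align*}
\end{theorem}

After a normalization (Section~\ref{sec:reference}), the proof has two parts. (i) We give two sufficient conditions for the existence of the desired allocation, one for each rule (Sections~\ref{sec:margin} and~\ref{sec:sharing}). (ii) We show that one of the two conditions always holds (Sections~\ref{sec:major}--\ref{sec:final}).

\subsection{Reference Bundles}\label{sec:reference}

By monotonicity it suffices to find a partial allocation. We discard the agents whose APS is zero, after which $\sum_i b_i\le1$. We scale the remaining valuations so that $\APS_i=11$. A set $S$ is \emph{acceptable} to agent $i$ if $v_i(S)\ge3$, and our goal is to give every agent an acceptable set. Write
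\begin{align*}
G_i:=\{g\in M\mid v_i(\{g\})\ge3\}.
\end{align*}

Take the distribution of Proposition~\ref{prop:dual}, and replace every bundle that meets $G_i$ by one of its singleton subsets $\{g\}\subseteq G_i$. Let $\D_i$ be the resulting distribution. It still satisfies
\begin{align}\label{eq:marginals}
\Pr_{B\sim\D_i}[g\in B]\le b_i\qquad\text{for all } g\in M.
\end{align}
We call the sets in the support of $\D_i$ the \emph{reference bundles} of agent $i$. Each of them is either an acceptable \emph{singleton} or is disjoint from $G_i$; in the latter case we call it \emph{compound}.

Let $B$ be a compound bundle. Since $v_i(B)\ge11$, we can scale down an additive function that attains $v_i(B)$, and obtain nonnegative \emph{weights} $w$ on $B$ with
\begin{align*}
w(B)=11\qquad\text{and}\qquad w(S)\le v_i(S)\ \text{ for all } S\subseteq B.
\end{align*}
Thus every subset of weight at least $3$ is acceptable. Every good in $B$ has weight less than $3$, so $|B|\ge4$.

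\subsection{Price Margins}\label{sec:margin}

The \emph{unit margin} of a nonempty set $S$ for agent $i$ is
\begin{align*}
\mar_i(S):=\max_{q}\ \min\{q(R)\mid R\subseteq S,\ v_i(S\setminus R)<3\},
\end{align*}
where $q$ ranges over the probability vectors on $S$.

\begin{definition}[Margin Cost]
A \emph{packing} of a reference bundle $B$ of agent $i$ assigns coefficients $\lambda_S\ge0$ to the nonempty subsets $S\subseteq B$, so that $\sum_{S\ni g}\lambda_S\le1$ for every $g\in B$. Its \emph{value} is $\sum_S\lambda_S\,\mar_i(S)$. A number $c>0$ is a \emph{margin cost} of $B$ if $B$ has a packing of value at least $1/c$.
\end{definition}

An acceptable singleton has unit margin $1$, so it has margin cost $1$.

\begin{lemma}\label{lem:margin}
Suppose that every reference bundle $B$ of every agent $i$ is assigned a margin cost $\cm^i(B)$, and that $\sum_i b_i\,\E_{B\sim\D_i}[\cm^i(B)]\le1$. Then some partial allocation gives every agent an acceptable set.
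\end{lemma}

\begin{proof}
Set $\beta_i:=b_i\,\E_{B\sim\D_i}[\cm^i(B)]>0$. Consider pairs consisting of a partial allocation $(A_i)_i$ and prices $p\ge0$ that vanish on the unallocated goods and satisfy $p(A_i)\le\beta_i$ for all $i$. The \emph{margin} of agent $i$ in such a pair is
\begin{align*}
\mu_i:=\min\{p(R)\mid R\subseteq A_i,\ v_i(A_i\setminus R)<3\}.
\end{align*}
Choose a pair that maximizes $\sum_i\mu_i$. One exists, because there are finitely many partial allocations, and for each of them the objective is continuous on a compact set of prices.

Suppose, for contradiction, that $A_i$ is not acceptable to some agent $i$. Then $\mu_i=0$, and setting the prices in $A_i$ to zero changes no margin. After doing so we have $p(M)\le1-\beta_i<1$. By~\eqref{eq:marginals} and Jensen's inequality, for $B\sim\D_i$,
\begin{align*}
\E[p(B)]\le b_i\,p(M)<b_i=\frac{\beta_i}{\E[\cm^i(B)]}\le\E\left[\frac{\beta_i}{\cm^i(B)}\right].
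\end{align*}
So some reference bundle $B$ has $p(B)<\beta_i/\cm^i(B)$. For a packing $\lambda$ of $B$ of value at least $1/\cm^i(B)$, we get
\begin{align*}
\sum_S\lambda_S\,p(S)\le p(B)<\beta_i\sum_S\lambda_S\,\mar_i(S).
\end{align*}
Hence, some $S\subseteq B$ satisfies $p(S)<\beta_i\,\mar_i(S)$.

Give agent $i$ the set $S$ in place of $A_i$, and price it by $\beta_i q$, where $q$ attains $\mar_i(S)$. Every other agent $k$ keeps $A_k\setminus S$ at the old prices. The margin of agent $i$ becomes $\beta_i\,\mar_i(S)$. If removing $R$ makes $A_k\setminus S$ unacceptable, then removing $R\cup(A_k\cap S)$ makes $A_k$ unacceptable. Thus the margin of agent $k$ falls by at most $p(A_k\cap S)$. These losses total at most $p(S)$, so the objective has increased, a contradiction.
\end{proof}

\subsection{Proportional Sharing}\label{sec:sharing}

Let $h(x):=-x\ln x-(1-x)\ln(1-x)$ be the binary entropy function, with $0\ln0=0$. For $x\in(0,1]$ define
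\begin{align*}
\ell(x):=\frac{h(x)}{x}
\qquad\text{and}\qquad
T(x):=\begin{cases}\ell(x)&\text{if } x\le1/2,\\ (4\ln2)(1-x)&\text{if } x\ge1/2.\end{cases}
\end{align*}
The two expressions for $T(1/2)$ agree. Note also that $T(1)=\ell(1)=0$.

\begin{proposition}\label{prop:T}
The functions $\ell$ and $T$ are strictly decreasing, $T$ is convex, and $T\le\ell$.
\end{proposition}

\begin{proof}
On $(0,1)$ we have
\begin{align*}
\ell'(x)=\frac{\ln(1-x)}{x^2}<0\qquad\text{and}\qquad
\ell''(x)=\frac{1}{x^3}\left(-2\ln(1-x)-\frac{x}{1-x}\right).
\end{align*}
For $x\le1/2$ we have $-2\ln(1-x)\ge2x\ge x/(1-x)$, so $\ell$ is convex on $(0,1/2]$. Since $\ell'(1/2)=-4\ln2$, the function $T$ is convex and strictly decreasing.

The bound $T\le\ell$ follows from the standard inequality $h(x)\ge(4\ln2)\,x(1-x)$. To verify the latter, put $y=2x-1$ and recall that $h(x)=\ln2-\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}$. The coefficients of this series sum to $\ln2$, so $h(x)\ge(1-y^2)\ln2$.
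\end{proof}

An \emph{option} for agent $i$ is a pair $(q,\tau)$, where $q$ is a probability vector on $M$ and $\tau\in(0,1]$, such that
\begin{align}\label{eq:option}
\text{every set $S$ with } q(S)>\tau-\max_g q(g)\text{ is acceptable to agent } i.
\end{align}
The vector $q$ describes how the agent spreads her bids. By Proposition~\ref{prop:round}, she is satisfied after rounding if her fractions of the goods, averaged according to $q$, are at least $\tau$.

\begin{definition}[Sharing Cost]
A number $c>0$ is a \emph{sharing cost} of a compound bundle $B$ of agent $i$ if she has an option $(q,\tau)$, with $q$ supported in $B$, such that
\begin{align*}
\ell\left(\frac{c}{1+c}\right)\le T(\tau).
\end{align*}
The sharing cost of a singleton reference bundle is defined to be $1$.
\end{definition}

Since $\ell$ is decreasing, any number larger than a sharing cost of a compound bundle is again a sharing cost of it.

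\begin{lemma}\label{lem:sharing}
Suppose that every reference bundle $B$ of every agent $i$ is assigned a sharing cost $\cs^i(B)$, and that $\sum_i b_i\,\E_{B\sim\D_i}[\cs^i(B)]\le1$. Then some partial allocation gives every agent an acceptable set.
\end{lemma}

\begin{proof}
Set $\beta_i:=b_i\,\E_{B\sim\D_i}[\cs^i(B)]>0$. We give agent $i$ a finite, nonempty menu of options. For each of her compound bundles, the menu contains an option that witnesses its sharing cost. If $G_i\ne\emptyset$, the menu also contains the \emph{spread option}, in which $q$ is uniform on $G_i$ and $\tau=1/|G_i|$. This pair satisfies~\eqref{eq:option}, because every set with $q(S)>0$ contains a good of $G_i$.

When every agent $i$ selects an option $(q_i,\tau_i)$ from her menu, she bids $z_i(g):=\beta_i q_i(g)$ on each good $g$. With $F(t):=t\ln t$, define the potential
\begin{align*}
\Phi:=\sum_{g\in M}\left[F\Big(\sum_i z_i(g)\Big)-\sum_i F\big(z_i(g)\big)\right]-\sum_i\beta_i\,T(\tau_i).
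\end{align*}
Fix a selection that minimizes $\Phi$. Let $x_i(g):=z_i(g)/\sum_k z_k(g)$ if $z_i(g)>0$, and $x_i(g):=0$ otherwise. This is a fractional allocation. We will show that
\begin{align}\label{eq:goal}
\sum_g q_i(g)\,x_i(g)\ge\tau_i\qquad\text{for every agent } i.
\end{align}
The lemma then follows from~\eqref{eq:option} and Proposition~\ref{prop:round}, applied with $u_i=q_i$.

Fix an agent $i$, and let $p(g):=\sum_{k\ne i}z_k(g)$ be the total opposing bid on $g$. Since the budgets sum to at most one,
\begin{align}\label{eq:total}
p(M)\le1-\beta_i.
\end{align}
For $z>0$ and $t\ge0$ we have $F(z+t)-F(z)-F(t)=z\,\ell\big(z/(z+t)\big)$. Hence, if agent $i$ uses the option $(q,\tau)$ and the others keep theirs, the potential equals $\beta_i\Gamma(q,\tau)$ plus terms that do not depend on her option, where
\begin{align*}
\Gamma(q,\tau):=\sum_{g:\,q(g)>0}q(g)\ \ell\left(\frac{\beta_i q(g)}{\beta_i q(g)+p(g)}\right)-T(\tau).
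\end{align*}
In particular, $(q_i,\tau_i)$ minimizes $\Gamma$ over her menu.

\begin{claim}\label{clm:cheap}
Some option in agent $i$'s menu has $\Gamma(q,\tau)\le0$.
\end{claim}

\begin{proof}
Let $X$ be the support of $q$. Using $z\,\ell(z/(z+t))=(z+t)\,h(z/(z+t))$, and applying Jensen's inequality to the concave function $h$ with weights $\beta_iq(g)+p(g)$, we obtain
\begin{align}\label{eq:aggregate}
\Gamma(q,\tau)\le\ell\left(\frac{\beta_i}{\beta_i+p(X)}\right)-T(\tau).
\end{align}
Suppose that $\Gamma$ is positive on the whole menu. Then~\eqref{eq:aggregate} and the monotonicity of $\ell$ give
\begin{align}\label{eq:compound}
p(B)>\frac{\beta_i}{\cs^i(B)}\qquad\text{for every compound bundle } B \text{ of agent } i.
\end{align}
They also give
\begin{align}\label{eq:spread}
p(G_i)>(|G_i|-1)\,\beta_i.
\end{align}
Indeed, this is trivial if $G_i=\emptyset$. Otherwise, it follows from~\eqref{eq:aggregate} for the spread option, since $T(1/r)=\ell(1/r)$ for every integer $r\ge1$.

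Let $B\sim\D_i$. By~\eqref{eq:marginals}, $B$ is a singleton with probability at most $b_i|G_i|$. Therefore,~\eqref{eq:spread} implies
\begin{align*}
b_i\,p(G_i)>\beta_i\Pr[B\text{ is a singleton}]-b_i\beta_i.
\end{align*}
Compound bundles avoid $G_i$, so~\eqref{eq:marginals} and~\eqref{eq:compound} imply
\begin{align*}
b_i\,p(M\setminus G_i)\ge\E[p(B\setminus G_i)]\ge\beta_i\,\E\left[\frac{\mathbf{1}\{B\text{ is compound}\}}{\cs^i(B)}\right].
\end{align*}
We add these two inequalities, recall that singletons have sharing cost $1$, and use Jensen's inequality:
\begin{align*}
b_i\,p(M)>\beta_i\,\E\left[\frac1{\cs^i(B)}\right]-b_i\beta_i\ge\frac{\beta_i}{\E[\cs^i(B)]}-b_i\beta_i=b_i(1-\beta_i).
\end{align*}
This contradicts~\eqref{eq:total}.
\end{proof}

By Claim~\ref{clm:cheap} we have $\Gamma(q_i,\tau_i)\le0$. Together with Proposition~\ref{prop:T}, this yields
\begin{align*}
T\Big(\sum_g q_i(g)x_i(g)\Big)\le\sum_g q_i(g)\,T(x_i(g))\le\sum_g q_i(g)\,\ell(x_i(g))\le T(\tau_i),
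\end{align*}
where the sums run over the support of $q_i$. Since $T$ is strictly decreasing,~\eqref{eq:goal} follows.
\end{proof}

\subsection{Nearly Equal Parts}\label{sec:major}

To construct packings we will split a set of light goods into parts of nearly equal weight. The next proposition bounds the effect of the remaining imbalance. It uses Karamata's inequality~\cite{MOA11}: if two vectors have the same sum and, for every $r$, the sum of the $r$ largest entries of the first is at most that of the second, then the sum of any convex function over the entries of the first is at most its sum over the entries of the second.

\begin{proposition}\label{prop:split}
Let $Q$ be a set of goods of total weight $W$, each of weight at most $\eta$, and let $k\ge2$. Write
\begin{align*}
\gamma_r:=\frac{W+(k+1-2r)\eta}{k}\qquad\text{for } r=1,\dots,k.
\end{align*}
Then $Q$ has a partition $P_1,\dots,P_k$ such that every $w(P_r)$ lies in $[\gamma_k,\gamma_1]$, and $\sum_r f(w(P_r))\le\sum_r f(\gamma_r)$ for every convex function $f$ on $[\gamma_k,\gamma_1]$.
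\end{proposition}

\begin{proof}
Add the goods one at a time, each to a currently lightest part. The weights of any two parts then differ by at most $\eta$. So, for $1\le r<k$, the average weight of the $r$ heaviest parts exceeds that of the other parts by at most $\eta$. Consequently, the $r$ heaviest parts have total weight at most
\begin{align*}
\frac{rW+r(k-r)\eta}{k}=\gamma_1+\dots+\gamma_r.
\end{align*}
Also, $\sum_r\gamma_r=W$. The cases $r=1$ and $r=k-1$ give the first assertion, and Karamata's inequality gives the second.
\end{proof}

\subsection{Comparing the Two Costs}\label{sec:costs}

\begin{lemma}\label{lem:costs}
Every reference bundle has a margin cost $\cm$ and a sharing cost $\cs$ such that $5\cm+2\cs\le7$.
\end{lemma}

A singleton has $\cm=\cs=1$. So, throughout this subsection, we fix an agent and one of her compound bundles $B=\{g_1,g_2,\dots\}$, and we omit the agent's index. Write $w_j:=w(g_j)$, and order the goods so that $3>w_1\ge w_2\ge\cdots$. We first bound the sharing cost.

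\begin{claim}\label{clm:share}
Let $\Delta:=w_1+w_2-5$, and note that $\Delta<1$.
\begin{enumerate}
\item[(i)] If $\Delta\le0$, then $(3+w_2)/(8-w_1)$ is a sharing cost of $B$, and this number is at most $1$.
\item[(ii)] If $\Delta>0$, then $1+\Delta/4$ is a sharing cost of $B$.
\item[(iii)] If $w_3+w_4\ge3$, then $1$ is a sharing cost of $B$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Z:=11-w_1+w_2$. Set $q(g):=\min\{w(g),w_2\}/Z$ for $g\in B$, and $\tau:=(3+w_2)/Z$. Then $q$ is a probability vector and $\tau-\max_g q(g)=3/Z$. A set $S$ with $q(S)>3/Z$ has $w(S\cap B)>3$, so $(q,\tau)$ is an option. Note that $\tau=(1+y)/2$, where $y:=\Delta/Z$.

If $\Delta\le0$, then $\tau\le1/2$ and $T(\tau)=\ell(\tau)$. Hence, $\tau/(1-\tau)=(3+w_2)/(8-w_1)$ is a sharing cost, which proves (i).

If $\Delta>0$, then $w_2>2$, so $Z>10$ and $0<y<\Delta/10$. For $c:=1/(1-2y)$ we have $c/(1+c)=1/(2-2y)$. Since $h\le\ln2$,
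\begin{align*}
\ell\left(\frac{c}{1+c}\right)\le(2-2y)\ln2=T(\tau).
\end{align*}
As $c\le1/(1-\Delta/5)\le1+\Delta/4$, we get (ii).

Finally, if $w_3+w_4\ge3$, then any two of $g_1,\dots,g_4$ form an acceptable set. Thus the uniform vector on these four goods, with $\tau=1/2$, is an option. This proves (iii).
\end{proof}

Next we record three bounds on unit margins. For $S\subseteq B$, let $L(S)$ be the largest weight below $3$ that is attained by a subset of $S$. For $j\in\{1,2\}$, let $\eta_j:=3-w_j>0$ be the weight that $g_j$ lacks to reach the target.

\begin{claim}\label{clm:basic}
Let $S\subseteq B$.
\begin{enumerate}
\item[(i)] If $w(S)>0$, then $\mar(S)\ge1-L(S)/w(S)\ge1-3/w(S)$.
\item[(ii)] If $S$ contains two goods of total weight at least $3$, then $\mar(S)\ge1/2$.
\item[(iii)] If $S=\{g_j\}\cup P$, where $j\in\{1,2\}$, $g_j\notin P$, and $\gamma:=w(P)>\eta_j$, then
\begin{align*}
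\mar(S)\ge\frac{\gamma-\eta_j}{2\gamma-\eta_j}=\frac12-\frac{\eta_j}{2(2\gamma-\eta_j)}.
\end{align*}
\end{enumerate}
\end{claim}

\begin{proof}
If $S\setminus R$ is unacceptable, then $w(S\setminus R)<3$. For (i), take $q$ proportional to $w$. For (ii), take $q$ uniform on the two goods, one of which must lie in $R$. For (iii), take $q(g_j)=(\gamma-\eta_j)/(2\gamma-\eta_j)$ and $q(g)=w(g)/(2\gamma-\eta_j)$ for $g\in P$. Either $R$ contains $g_j$, or it contains goods of $P$ of total weight more than $\gamma-\eta_j$.
\end{proof}

The following bound holds for every compound bundle.

\begin{claim}\label{clm:halves}
The number $10/9$ is a margin cost of $B$.
\end{claim}

\begin{proof}
Let $B'$ be a lightest subset of $B$ among those of weight at least $11/2$. Write $a:=w(B')$ and $B'':=B\setminus B'$. Since all weights are below $3$, we have $a<17/2$, so $w(B'')>0$. We use the packing that gives coefficient $1$ to each of $B'$ and $B''$.

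If $a\le6$, then by Claim~\ref{clm:basic}(i) its value is at least
\begin{align*}
2-\frac3a-\frac3{11-a}\ge2-\frac36-\frac35=\frac9{10}.
\end{align*}
Now suppose that $a>6$. Some subset of $B$ has weight $L(B')+L(B'')<6<a$. By the choice of $B'$, this weight is less than $11/2$. The complement of that subset therefore has weight more than $11/2$, and hence at least $a$. Thus $L(B')+L(B'')\le11-a\le a$, and the value of the packing is at least
\begin{align*}
2-\frac{L(B')}{a}-\frac{L(B'')}{11-a}\ge2-\frac{L(B')+L(B'')}{11-a}\ge1. &\qedhere
\end{align*}
\end{proof}

We now come to the bundles for which Claim~\ref{clm:share} gives only a sharing cost above one. Their margin cost is below one, by an amount proportional to the excess.

\begin{claim}\label{clm:hard}
If $\Delta=w_1+w_2-5>0$ and $w_3+w_4<3$, then $1-\Delta/10$ is a margin cost of $B$.
\end{claim}

\begin{proof}
Since $\Delta<1$, we have $1/(1-\Delta/10)\le1+\Delta/9$. So it suffices to find a packing of value at least $1+\Delta/9$.

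Let $s:=\eta_1+\eta_2=1-\Delta$, and note that $0<\eta_1\le\eta_2$ and $s<1$. The set $Q:=B\setminus\{g_1,g_2\}$ has weight $5+s$. By Claim~\ref{clm:basic}(i) and concavity in $s\in[0,1]$,
\begin{align*}
\mar(Q)\ge1-\frac{3}{5+s}\ge\frac25+\frac{s}{10}.
\end{align*}
For each $j\in\{1,2\}$ we will choose $k_j\ge3$ disjoint subsets of $Q$, called the \emph{parts} for $g_j$. For each such part $P$, the set $\{g_j\}\cup P$ gets coefficient $1/k_j$. The set $Q$ gets coefficient $1-1/k_1-1/k_2$. This is a packing. Let $d_j$ be the average of $\frac12-\mar(\{g_j\}\cup P)$ over the parts for $g_j$. The value of the packing is then at least
\begin{align}\label{eq:value}
1-d_1-d_2+\left(1-\frac1{k_1}-\frac1{k_2}\right)\left(\frac25+\frac s{10}\right).
\end{align}
Call a good of $Q$ \emph{heavy} if its weight is at least $\eta_2$. By Claim~\ref{clm:basic}(ii), a part that consists of a heavy good contributes at most zero to the average $d_j$.

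\medskip\noindent
\emph{Case I: $Q$ contains a heavy good.} We use the same three parts for $g_1$ and $g_2$.
\begin{itemize}
\item If there are at least three heavy goods, we take three of them as singleton parts.
\item If there are exactly two, we take $\{g_3\}$, $\{g_4\}$, and the rest of $Q$. Since $w_3+w_4<3$, the last part has weight more than $2+s$.
\item If there is exactly one, we take $\{g_3\}$ and split $Q\setminus\{g_3\}$ in two by Proposition~\ref{prop:split}, with $\eta=\eta_2$. Since $w_3\le w_2=3-\eta_2$, the set being split has weight at least $2+2\eta_2$. So both of its parts have weight at least $1+\eta_2/2$.
\end{itemize}
In each situation, at most two parts do not consist of a heavy good. Each of these has weight $\gamma\ge1+\eta_2/2$, so $\gamma>\eta_j$ and $2\gamma-\eta_j\ge2$ for both $j$. Claim~\ref{clm:basic}(iii) gives $d_j\le\frac23\cdot\frac{\eta_j}{4}=\frac{\eta_j}6$. Therefore,~\eqref{eq:value} is at least
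\begin{align*}
1-\frac s6+\frac13\left(\frac25+\frac s{10}\right)=1+\frac{2\Delta}{15}\ge1+\frac\Delta9.
\end{align*}

\medskip\noindent
\emph{Case II: $Q$ contains no heavy good.} We apply Proposition~\ref{prop:split} to $Q$ twice, with $\eta=\eta_2$, to obtain $k_1=4$ parts for $g_1$ and $k_2=3$ parts for $g_2$. The lower bounds $\gamma_k$ on their weights are, respectively,
\begin{align*}
\frac{5+s-3\eta_2}{4}>\frac34>\eta_1\qquad\text{and}\qquad\frac{5+s-2\eta_2}{3}>\frac43>\eta_2.
\end{align*}
So Claim~\ref{clm:basic}(iii) applies to every part, and $\gamma\mapsto1/(2\gamma-\eta_j)$ is convex on the relevant interval.

For $g_1$, Proposition~\ref{prop:split} gives
\begin{align*}
d_1\le\frac{\eta_1}{4}\left(\frac1{5-\eta_1+4\eta_2}+\frac1{5-\eta_1+2\eta_2}+\frac1{5-\eta_1}+\frac1{5-\eta_1-2\eta_2}\right).
\end{align*}
The point $(\eta_1,\eta_2)$ lies in the triangle with vertices $(0,0)$, $(0,1)$, and $(\frac12,\frac12)$, and the expression in parentheses is convex on this triangle. Its values at the vertices are
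\begin{align*}
\frac45,\qquad\frac19+\frac17+\frac15+\frac13,\qquad\text{and}\qquad\frac2{13}+\frac2{11}+\frac29+\frac27,
\end{align*}
all of which are below $0.86$. Hence, $d_1\le0.215\,\eta_1$.

For $g_2$, Proposition~\ref{prop:split} and the bound $w(Q)\ge5+\eta_2$ give
\begin{align*}
d_2\le\frac{\eta_2}{2}\left(\frac1{10+3\eta_2}+\frac1{10-\eta_2}+\frac1{10-5\eta_2}\right).
\end{align*}
The expression in parentheses is convex in $\eta_2\in[0,1]$. Its values at the endpoints are $\frac3{10}$ and $\frac1{13}+\frac19+\frac15$, both below $0.39$. Hence, $d_2\le0.195\,\eta_2$.

Since $\eta_1\le\eta_2$, we get $d_1+d_2\le0.205\,s\le5s/24$. Therefore,~\eqref{eq:value} is at least
\begin{align*}
1-\frac{5s}{24}+\frac5{12}\left(\frac25+\frac s{10}\right)=1+\frac\Delta6\ge1+\frac\Delta9. &\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:costs}]
Every compound bundle falls under one of the following four cases.
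\begin{enumerate}
\item $w_1+w_2<3$. Then $w_2<3/2$ and
\begin{align*}
\frac{3+w_2}{8-w_1}\le\frac{3+w_2}{5+w_2}\le\frac9{13}.
\end{align*}
By Claims~\ref{clm:share}(i) and~\ref{clm:halves} we may take $\cs=9/13$ and $\cm=10/9$. Then $5\cm+2\cs=812/117<7$.

\item $3\le w_1+w_2\le5$. By Claim~\ref{clm:share}(i) we may take $\cs=1$. The set $\{g_1,g_2\}$ has unit margin at least $1/2$, by Claim~\ref{clm:basic}(ii). Its complement in $B$ has weight at least $6$, so it too has unit margin at least $1/2$, by Claim~\ref{clm:basic}(i). Hence, we may take $\cm=1$.

\item $w_1+w_2>5$ and $w_3+w_4\ge3$. By Claim~\ref{clm:share}(iii) we may take $\cs=1$. The disjoint sets $\{g_1,g_2\}$ and $\{g_3,g_4\}$ each have unit margin at least $1/2$, so we may take $\cm=1$.

\item $w_1+w_2>5$ and $w_3+w_4<3$. By Claims~\ref{clm:share}(ii) and~\ref{clm:hard} we may take $\cs=1+\Delta/4$ and $\cm=1-\Delta/10$. Then $5\cm+2\cs=7$. \qedhere
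\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Assign to each reference bundle of each agent the two costs given by Lemma~\ref{lem:costs}, and write
\begin{align*}
C_{\mathrm m}:=\sum_i b_i\,\E_{B\sim\D_i}[\cm^i(B)]
\qquad\text{and}\qquad
C_{\mathrm s}:=\sum_i b_i\,\E_{B\sim\D_i}[\cs^i(B)].
\end{align*}
Then $5C_{\mathrm m}+2C_{\mathrm s}\le7\sum_i b_i\le7$, so $C_{\mathrm m}\le1$ or $C_{\mathrm s}\le1$. In the first case Lemma~\ref{lem:margin}, and in the second case Lemma~\ref{lem:sharing}, provides a partial allocation with $v_i(A_i)\ge3=\frac3{11}\APS_i$ for every agent whose share is positive. Distributing the remaining goods arbitrarily completes the proof. \qed

\section{Conclusions}

We have shown that $3/11$ of the AnyPrice share can be guaranteed to XOS agents with arbitrary entitlements. The optimal fraction remains open, and in particular we do not know whether it is smaller than the optimal fraction for equal entitlements.

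Lemmas~\ref{lem:margin} and~\ref{lem:sharing} do not depend on the value of the target. They reduce a question about many agents to an inequality about the weights in a single bundle, and the constant $3/11$ comes from our proof of that inequality. Sharper packings, or a third rule with its own notion of cost, could be used in the same averaging argument. It would also be interesting to find such allocations efficiently, given suitable oracle access to the valuations.

\end{document}
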